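\documentclass[12pt]{article}
\usepackage{amsmath}
\title{Probing Quark Substructure at the LHC\\ with the Charge Correlation of Two Jets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We propose a dijet observable for quark compositeness searches: a subtracted
product of the charges of the two leading jets. We prove that at leading order
all elastic parton scattering drops out of its mean, for arbitrary parton
distributions, except the exchange term of identical quarks. In QCD the relative
response of this term to a contact interaction is at least $11/4$ times that of
any dijet rate, and about 20 times in a representative case. The cancellation
that hides destructive interference moves to at least twice the transverse
momentum. From published event counts and particle-level jet-charge performance
we estimate a 95\% CL reach of $\Lambda\approx27$~TeV for either sign of the
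interference with 138~fb$^{-1}$ at $E_{CM}=13$~TeV, assuming a 10\%
normalization uncertainty. The present lower limit for destructive interference,
from the same sample, is 17~TeV. The reach is an analytic estimate, not a new
exclusion.
\end{abstract}

\section{Introduction}

If quarks have constituents, the force that binds them appears at accessible
energies as a four-fermion interaction. The usual benchmark is the left-handed
isoscalar term~\cite{elp}
\begin{equation}
 L_{qq}=\lambda\,\frac{2\pi}{\Lambda^2}\,
 (\bar q_L\gamma^\mu q_L)(\bar q_L\gamma_\mu q_L),
 \label{lag}
\end{equation}
where $\Lambda$ is the compositeness scale. The interference with gluon exchange
is constructive for $\lambda=-1$ and destructive for $\lambda=+1$.

Searches for this term use the momenta of the jets. Usubov~\cite{usubov}
introduced the variable $\alpha_Z$ and estimated a reach of 15.0~TeV
(constructive) and 11.5~TeV (destructive) for 10~fb$^{-1}$ at $E_{CM}=10$~TeV.
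The strongest lower limits now come from the CMS angular distributions with
138~fb$^{-1}$ at 13~TeV. They are 37~TeV and 17~TeV,
respectively~\cite{cms}. For destructive interference ATLAS has also excluded a
separate interval, 17.4--29.5~TeV, with a data set whose expected limit was
15~TeV~\cite{atlas}.

These searches face two difficulties. The signal is a small change of a large
QCD rate, so that scale choices and the jet energy calibration matter. For
$\lambda=+1$, in addition, the $1/\Lambda^2$ and $1/\Lambda^4$ terms cancel in
the measured range. We address both by using the flavour of the jets.

Our ingredients are known. In quark--quark scattering the term (\ref{lag})
interferes with gluon exchange only for identical flavours~\cite{elp,dps}.
Flavour-dependent contact terms were constrained with untagged dijets
in~\cite{dps,dd}, and polarized beams were proposed as a way to remove the QCD
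background in~\cite{tv}. Jet charge, and correlations between the two sides of a
high-$P_T$ event, go back to~\cite{ff}. Krohn et al.~\cite{krohn} developed jet
charge for the LHC and studied the mean sum of the charges in dijets. Jet charge
has since been measured~\cite{qexp} and improved with neural
networks~\cite{fs}. To our knowledge, the subtracted product defined below and
its use in a compositeness search are new.

Section~2 defines the observables. Section~3 gives the cross sections and our
assumptions on the jets. In Section~4 we derive the mean of the new observable,
compare it with the kinematic ones, and estimate the reach. We conclude in
Section~5.

\section{Dijet observables sensitive to quark substructure}

We work with massless $2\to2$ kinematics. The momentum fractions $x_1,x_2$
follow from the jet momenta, and the dijet mass is $M=\sqrt{x_1x_2}\,E_{CM}$.
We use four quantities:

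$\bullet$ the angular variable $\chi=\exp|y_{j1}-y_{j2}|$, or equivalently
\begin{equation}
 \xi=\frac1{1+\chi},\qquad r=\xi(1-\xi)=\frac{P_T^2}{M^2}\le\frac14 .
\end{equation}
At this order the variables of~\cite{rts,usubov} are $\alpha_R=\sqrt r$ and
$\alpha_Z=E_{CM}/P_T$;

$\bullet$ the jet charge $Q=\sum_n e_n(p_{Tn}/P_T)^\gamma$, with $\gamma>0$,
summed over the particles of charge $e_n$ in the jet. Its mean in gluon jets
vanishes by charge conjugation. Any flavour tag with zero gluon mean can replace
it;

$\bullet$ a quark tag $\phi$, also with zero mean in gluon jets. An example is
$\phi=(\bar n_g-n)/(\bar n_g-\bar n_q)$, where $n$ is the track multiplicity and
$\bar n_g,\bar n_q$ are its means in gluon and quark jets;

$\bullet$ the charge correlation
\begin{equation}
 \Omega=\frac12\sum_{i=1,2}\,(Q_{j1}-c_i\phi_{j1})(Q_{j2}-c_i\phi_{j2}).
 \label{omega}
\end{equation}

The constants $c_i$ are the mean charges of the quark jets supplied by the two
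protons. Let $\mu_a$ and $\phi_a$ be the means of $Q$ and $\phi$ in jets of
flavour $a$, where $a$ runs over quarks and antiquarks. Write $f_a=f_a(x_1)$ and
$f'_a=f_a(x_2)$ for the parton distribution functions (pdfs). Then
\begin{equation}
 c_1=\frac{\sum_af_a\mu_a}{\Phi},\quad c_2=\frac{\sum_af'_a\mu_a}{\Phi'},\qquad
 \Phi=\sum_af_a\phi_a,\quad \Phi'=\sum_af'_a\phi_a .
 \label{cdef}
\end{equation}
They can be measured. In QCD at large $\chi$ the forward jet continues a parton
of proton~1, with a cross section that is the same for all quark flavours. The
ratio $\langle Q\rangle/\langle\phi\rangle$ for that jet therefore tends to $c_1$.

From now on $\langle\cdots\rangle$ is an average over events with given
$(x_1,x_2,\chi)$. To describe a mass bin by one number we form
\begin{equation}
 T=\sum_{\rm events}r\,\bigl(\Omega-\langle\Omega\rangle_{SM}\bigr),
 \label{stat}
\end{equation}
where SM denotes the Standard Model. The significance is the expected shift of
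$T$ divided by its standard deviation.

\section{Cross sections and jets in a generic LHC detector}

We write
\begin{equation}
 \frac{d\sigma}{dx_1dx_2d\xi}=\frac{\pi\alpha_s^2}{M^2}\,\hat\sigma,\qquad
 \hat\sigma=\sum_{m,n}f_mf'_n\,\sigma_{mn},\qquad
 \epsilon=\frac{\lambda M^2}{\alpha_s\Lambda^2}.
\end{equation}
Here $m,n$ run over all partons, and $\sigma_{mn}$ includes both assignments of
the outgoing partons to the jets. In units of $M^2$ the Mandelstam variables obey
$t+u=-1$ and $tu=r$. The elastic QCD channels with gluons are~\cite{ckr}
\begin{equation}
 \sigma_{qg}=\frac{2}{r^2}\Bigl(1-\frac{25}9r+\frac{11}9r^2\Bigr),\qquad
 \sigma_{gg}=\frac9{2r^2}(1-r)^3 .
 \label{glu}
\end{equation}
For two quarks we separate the part that requires equal flavours:
\begin{equation}
 \sigma_{ab}=D+X_a\,\delta_{ab}.
 \label{form}
\end{equation}

Only equal helicities contribute to $X_a$ in QCD. Their amplitude has the form
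$8\pi\alpha_s[(a_t+b_t\,T^A\!\otimes T^A)+(a_u+b_u\,T^A\!\otimes T^A)\Pi]$, where
$\Pi$ exchanges the outgoing colours. Using ${\rm Tr}\,T^AT^A=4$ and
${\rm Tr}\,T^AT^BT^AT^B=-2/3$, its contribution to $\sigma_{ab}$ is
\begin{equation}
 G=\tfrac29(b_t^2+b_u^2)+a_t^2+a_u^2
 -\tfrac4{27}b_tb_u+\tfrac89(a_tb_u+a_ub_t)+\tfrac23a_ta_u .
 \label{G}
\end{equation}
Identical quarks have $b_t=1/t$ and $b_u=1/u$, with $a_t=a_u=\epsilon$ if they
are left-handed and $a_t=a_u=0$ if right-handed. Different flavours have
$a_u=b_u=0$, and the term with $t\leftrightarrow u$ is added. Including the
opposite helicities in $D$, we recover the known cross sections~\cite{elp,dps}
in the form
\begin{equation}
 D=\frac{8}{9r^2}(1-3r+r^2)+2\epsilon^2,\qquad
 X_a=X=-\frac8{27r}\Bigl(1+3\epsilon-\frac94\epsilon^2r\Bigr).
 \label{DX}
\end{equation}

Electroweak exchange~\cite{dhs} distinguishes $u$ from $d$, so we include it for
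these two flavours. Put $D=\sigma_{ud}$ and $X_a=\sigma_{aa}-\sigma_{ud}$,
neglect the boson masses, and define $k=\alpha_2/\alpha_s$,
$k'=\alpha_Y/\alpha_s$ and $e_\pm=\pm k/4+k'/36$. For left-handed quarks
\begin{align*}
 uu,\ dd:&\quad a_t=\epsilon+e_+/t,\quad a_u=\epsilon+e_+/u,\quad
 b_t=1/t,\quad b_u=1/u;\\
 ud:&\quad a_t=\epsilon+e_-/t,\quad a_u=k/(2u),\quad b_t=1/t,\quad b_u=0 .
\end{align*}
For right-handed quarks $a_t=k'Y_aY_b/t$, and $a_u=k'Y_a^2/u$ if $a=b$, with
$Y_u=2/3$ and $Y_d=-1/3$. Substitution in (\ref{G}) gives
\begin{align}
 X_a={}&-\frac1r\Bigl[\frac8{27}+\frac{4k}9-\frac{5k^2}{24}
 -\frac{16k'}9\Bigl(\frac1{36}+Y_a^2\Bigr)\Bigr]-\frac{k^2(1-2r)}{4r^2}
 \nonumber\\
 &-\frac{8\kappa\epsilon}{9r}+\frac23\epsilon^2,\qquad\qquad
 \kappa=1+\frac{15k}{16}+\frac{k'}{48}.
 \label{XEW}
\end{align}
Terms of order $kk'$ and $k'^2$ have been dropped from the first line. At
$P_T\sim1$~TeV we take $\alpha_s=0.085$, $k=0.38$ and $k'=0.12$. Then
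$\kappa=1.36$, so the weak interaction enhances the signal.

We make two assumptions on the jets. First, they fragment independently once
their flavours and momenta are given, as in collinear factorization. Second, $Q$
and $\phi$ are calibrated so that $\mu_a$ and $\phi_a$ do not depend on rapidity.
The tags need not be efficient or Gaussian.

\section{What the charge correlation measures}

Define $h^{(i)}_a=\mu_a-c_i\phi_a$ and
$H_{ab}=\frac12\sum_ih^{(i)}_ah^{(i)}_b$. Our main result is that, for arbitrary
pdfs,
\begin{equation}
 \hat\sigma\,\langle\Omega\rangle=\sum_af_af'_a\,H_{aa}\,X_a+R .
 \label{main}
\end{equation}
The remainder $R$ collects the departures from (\ref{form}) in final states with
a quark and an antiquark. The functions $D$, $\sigma_{qg}$ and $\sigma_{gg}$ do
not appear.

To prove this, note that $\Omega$ is symmetric in the two jets, so it does not
matter which parton forms which jet. By independent fragmentation, a final state
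with flavours $a,b$ has mean $H_{ab}$, and a final state with a gluon has mean
zero. The $i$-th term of (\ref{omega}) thus receives from (\ref{form})
\begin{equation}
 \sum_{a,b}f_af'_b\,h^{(i)}_ah^{(i)}_b\,\sigma_{ab}
 =D\Bigl(\sum_af_ah^{(i)}_a\Bigr)\Bigl(\sum_bf'_bh^{(i)}_b\Bigr)
 +\sum_af_af'_a\bigl(h^{(i)}_a\bigr)^2X_a .
 \label{proof}
\end{equation}
By (\ref{cdef}), the first bracket vanishes for $i=1$ and the second for $i=2$.
Averaging over $i$ gives (\ref{main}).

In QCD the remainder comes from pair creation and annihilation~\cite{ckr}:
\begin{align}
 R={}&f_gf'_g\,(1-2r)\Bigl(\frac1{3r}-\frac34\Bigr)\sum_qH_{q\bar q}\nonumber\\
 &+\sum_af_af'_{\bar a}\Bigl[\frac8{27}\Bigl(\frac1r-3\Bigr)H_{a\bar a}
 +\frac89(1-2r)\sum_qH_{q\bar q}\Bigr].
\end{align}
It has no $1/r^2$ pole and no term with two valence quarks. Every
$\epsilon$-dependent correction to it carries an antiquark pdf. Apart from $R$,
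(\ref{DX}) and (\ref{main}) give, for QCD plus the contact term,
\begin{equation}
 \frac{\hat\sigma\langle\Omega\rangle}{(\hat\sigma\langle\Omega\rangle)_{\epsilon=0}}
 =1+\frac{3\lambda M^2}{\alpha_s\Lambda^2}
 -\frac94\,\frac{M^2P_T^2}{\alpha_s^2\Lambda^4}.
 \label{univ}
\end{equation}
This ratio depends neither on the pdfs nor on the tags. The exchange term makes
the charges anticorrelated. Destructive interference strengthens the
anticorrelation, and constructive interference weakens it and then reverses it.

The proof did not use the form of $D$, $\sigma_{qg}$ or $\sigma_{gg}$, so errors
in them cannot enter (\ref{main}). They affect $\langle\Omega\rangle$ only
through the overall factor $1/\hat\sigma$. Any flavour-blind factor
$K(x_1,x_2,\chi)$ cancels in $\langle\Omega\rangle$ exactly. This covers the
flavour-blind part of the scale dependence, and the change of rate caused by a
shift of the jet energy scale. These two sources dominate the systematic
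uncertainty of~\cite{cms} at $M\approx3$~TeV. If the $c_i$ are wrong by
$\delta_i$, (\ref{proof}) shows that the uncancelled part of $D$ is
\begin{equation}
 \tfrac12D\,\Phi\Phi'\,\bigl[\delta_1^2+\delta_2^2+(\delta_1-\delta_2)(c_1-c_2)\bigr].
\end{equation}
A common calibration error therefore leaks in only at second order.

The pdfs can also be removed from the normalization. Keep only $u$, $d$ and
gluons, use (\ref{DX}), and set $\phi_u=\phi_d=1$ and $\Delta=\mu_u-\mu_d$. The
fraction of $u$ among the quarks of proton $i$ is then the measured number
$z_i=(c_i-\mu_d)/\Delta$. We have $h^{(i)}_u=\Delta(1-z_i)$ and
$h^{(i)}_d=-\Delta z_i$. With $\zeta=z_1z_2+(1-z_1)(1-z_2)$ we also have
$\hat\sigma\langle\phi_{j1}\phi_{j2}\rangle=\Phi\Phi'(D+\zeta X)$. Hence
\begin{equation}
 \frac{\langle\Omega\rangle}{\langle\phi_{j1}\phi_{j2}\rangle}
 =\Delta^2\,\frac{z_1(1-z_1)+z_2(1-z_2)}2\;\frac{(1-\zeta)X}{D+\zeta X}.
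\end{equation}
Besides $\epsilon$, this relation contains only measured averages and the tag
calibrations.

We now compare with observables built from jet momenta, again using (\ref{DX})
and neglecting antiquarks. The contact term changes the rate by
\begin{equation}
 \delta\hat\sigma=\Phi\Phi'\Bigl[-\frac{8\zeta\epsilon}{9r}
 +\Bigl(2+\frac{2\zeta}3\Bigr)\epsilon^2\Bigr].
 \label{rate}
\end{equation}
Let $F\le1$ be the fraction of events with identical quarks. To first order,
\begin{equation}
 \frac{|\delta\hat\sigma|}{\hat\sigma}
 =\frac{F\,|\epsilon|}{1/r-10/3+r}\le\frac{12}{11}\,F\,|\epsilon| ,
 \label{bound}
\end{equation}
because the denominator is smallest at $r=1/4$. The first-order shift has the
same sign everywhere. With $F$ and $|\epsilon|$ replaced by their maxima over the
region used, the bound therefore holds for any rate and any ratio of two rates.
This includes $R_{\alpha_Z}$ of~\cite{usubov} and every bin of a normalized
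$\chi$ distribution. The response $3\epsilon$ in (\ref{univ}) is larger by a
factor of at least $11/(4F)$.

For $\lambda=+1$ the shift (\ref{rate}) vanishes at
$\epsilon r=4\zeta/(9+3\zeta)\le1/3$, whereas the shift in (\ref{univ}) vanishes
only at $\epsilon r=4/3$. Since $\epsilon r=P_T^2/(\alpha_s\Lambda^2)$, the
cancellation moves to at least twice the transverse momentum. For
$\Lambda=17$~TeV it moves from below 2.9~TeV to 5.7~TeV. With (\ref{XEW}) it
lies at 6.7~TeV, beyond the kinematic limit.

The rest of this section is an estimate of the reach, and it needs further
inputs. We take $x_1=x_2$ and a representative composition for
$x\approx0.2$--$0.3$,
\begin{equation}
 p_u=0.42,\qquad p_d=0.18,\qquad p_g=0.40,\qquad
 w\equiv\frac{p_up_d}{p_u+p_d}=0.126 .
\end{equation}
Here $p_u:p_d:p_g=f_u:f_d:\frac94f_g$. These values are assumed, not fitted.
From (\ref{glu}) and (\ref{DX}), the QCD events are distributed as
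$P(r)\,d\xi/r^2$ with
\begin{equation}
 P(r)=1-2.963\,r+1.427\,r^2-0.160\,r^3 .
\end{equation}
At $\chi=1$ this gives $F=0.138$, so the gain $11/(4F)$ is 20.

Since $\sum_ap_a^2h_a^2=2w^2\Delta^2$, (\ref{XEW}) and (\ref{main}) give the
linear signal
\begin{equation}
 \langle\Omega\rangle-\langle\Omega\rangle_{SM}=-2w^2\Delta^2\kappa\,\epsilon\,r/P(r).
\end{equation}
We neglect the shift of $P$, which at first order would increase the signal. Let
$\Delta/\nu$ be the width of $Q-c\phi$ at fixed flavour, taken equal for all
flavours. For the noise we treat the flavours of the two jets as independent, so
that $\Omega$ has standard deviation $\Delta^2(w+\nu^{-2})$. For a bin with $N$
events, the significance of (\ref{stat}) is then $A\,|\epsilon|\sqrt N$, where
\begin{equation}
 A=\frac{2w^2\kappa\sqrt J}{w+\nu^{-2}},\qquad
 J=\frac{(\int d\xi)^2}{\int P\,d\xi\;\int P\,r^{-2}d\xi}.
\end{equation}
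For $1<\chi<16$ the integrals $\int r^nd\xi$ with $n=-2,\dots,3$ are 21.483,
2.7726, 0.44118, 0.08167, 0.01660 and 0.00357. Hence
$J=0.44118^2/(0.2223\times13.88)=0.063$.

For 1~TeV jets at particle level, Fraser and Schwartz~\cite{fs} find areas under
the $u$-versus-$d$ efficiency curve of 0.832 for jet charge and 0.879 for a
neural network. For Gaussians of equal width these correspond to separations of
1.36 and 1.66 standard deviations. A quark--gluon tag with area
0.899~\cite{luo} has separation 1.8. We take its fluctuations to be independent
of $Q$, and $\mu_u=-2\mu_d$, so that $c=0.37\Delta$. It then adds $(0.37/1.8)^2$
to $\nu^{-2}$. We thus use $\nu=1.3$ for jet charge and $\nu=1.55$ for the
network, and lower values to allow for detector effects.

The SM term is not zero and must be predicted. Averaged over $\xi$ with the
weight $r$, the first line of (\ref{XEW}) is equivalent to $\epsilon=0.43$. We
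raise this to $\epsilon_0=0.5$ as an allowance for $R$, and give it a relative
uncertainty $\eta$ common to all mass bins. Minimizing
$\sum_lN_lA^2(\epsilon_l-\epsilon_0\theta)^2+\theta^2/\eta^2$ over the
normalization $\theta$, where $l$ labels the bins, gives
\begin{equation}
 S^2=\frac{A^2}{\alpha_s^2\Lambda^4}\Biggl[\sum_lN_lM_l^4
 -\frac{\bigl(\sum_lN_lM_l^2\bigr)^2}{\sum_lN_l+(A\eta\epsilon_0)^{-2}}\Biggr].
 \label{S}
\end{equation}

CMS reports $1\,363\,868$, $283\,202$, $68\,232$ and $17\,731$ events with
$1<\chi<16$ in four bins of width 0.6~TeV starting at $M=2.4$~TeV~\cite{cms}.
The spectrum falls steeply, so we place each bin 0.2~TeV above its lower edge.
Then $\sum N_l=1.733\times10^6$, $\sum N_lM_l^2=1.345\times10^7$~TeV$^2$ and
$\sum N_lM_l^4=1.129\times10^8$~TeV$^4$. Table~1 lists the values of $\Lambda$
at which $S=1.96$.

\begin{table}[ht]
\centering
\begin{tabular}{lcccccc}
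\hline
 & $\nu$ & $A$ & $\eta=0$ & $5\%$ & $10\%$ & $20\%$\\
\hline
degraded tag   & 0.8  & 0.0064 & 20.2 & 20.0 & 19.5 & 17.9\\
degraded tag   & 1.0  & 0.0096 & 24.8 & 24.2 & 22.9 & 20.1\\
jet charge     & 1.3  & 0.0151 & 31.0 & 29.5 & 26.6 & 22.2\\
neural network & 1.55 & 0.0200 & 35.7 & 32.9 & 28.6 & 23.6\\
\hline
\end{tabular}
\caption{Estimated 95\% CL reach on $\Lambda$ in TeV from $\Omega$ alone, for
either sign of $\lambda$, with 138~fb$^{-1}$ at $E_{CM}=13$~TeV. The decimals
are given only to allow a check of (\ref{S}).}
\end{table}

The $\epsilon^2$ term in (\ref{XEW}) multiplies the signal by
$1-0.10\,\epsilon$. For $\Lambda\ge20$~TeV this is a change of at most 6\% in any
bin, which is why the reach is nearly the same for both signs. For $\eta=10\%$
the reach exceeds 17~TeV whenever $\nu\ge0.7$. Lowering $w$ to 0.10 reduces the
$\eta=0$ column by about 20\%.

QCD running of the contact term does not dilute the signal. By (\ref{G}), singlet
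and octet coefficients $C_S$ and $C_O$ enter the QCD interference in $X$ as
$C_S-C_O/6$. For $\alpha_s(P_T)/\alpha_s(\Lambda)=1.3$, the solution in
eqs.~(3.10)--(3.12) of~\cite{gly} gives $C_S\approx1.00$ and $C_O\approx-0.25$,
in units of the initial coefficient. The combination therefore grows by about 5\%.

This sensitivity adds to that of the existing searches. In the SM, $T$ has zero
mean for any given set of jet momenta, so it is uncorrelated with every kinematic
observable. Apart from shared systematic errors, the squared significances add.
If the observed 37~TeV is taken as a measure of the kinematic sensitivity for
$\lambda=-1$, with $S\propto\Lambda^{-2}$, the jet-charge row raises it to
$(37^4+26.6^4)^{1/4}\approx39$~TeV for $\eta=10\%$, and to 41~TeV for $\eta=0$.

Several effects have not been calculated. They include loop corrections to
$X_a$, hard or flavour-changing radiation, the spread of $x_1/x_2$, and the
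tracking performance in TeV jets. Table~1 also assumes that spurious correlations
between the two tags are controlled at the $10^{-3}$ level. A higher-order
calculation and a detector study are needed to establish which $\nu$ and $\eta$
can be achieved.

\section{Conclusions}

We have constructed a dijet observable whose mean at leading order is the
exchange term of identical quarks, up to quark--antiquark final states. The
dominant QCD channels cancel in it for any pdfs. Its relative response to a
contact interaction exceeds that of every dijet rate or ratio of rates, and it
shows the sign of the interference directly. The cancellation that weakens the
limit for destructive interference is moved out of the measured range.

With the stated inputs, the 138~fb$^{-1}$ already analysed by CMS would probe
$\Lambda\approx27$~TeV with jet charge and 29~TeV with a neural network, for a
10\% normalization uncertainty. With statistical errors only, the values are 31
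and 36~TeV. For destructive interference this goes well beyond the CMS limit of
17~TeV. It passes the end of the separate ATLAS interval if the normalization is
known to better than about 5\%. For constructive interference $\Omega$ alone does
not reach 37~TeV, and the gain comes from combining it with the angular
distributions. These numbers are leading-order estimates, and a new limit
requires the measurement itself.

\end{document}
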